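\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Deconfined Quantum Tricriticality Without $SO(5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bootstrap arguments that the N\'eel-VBS transition is tricritical assume an emergent $SO(5)$ symmetry. We show that this assumption can be dropped. For $n$ scalar primaries of equal dimension in a unitary 3d CFT, with no symmetry relating them, we prove that the $O(n)$ singlet bound applies to every positively weighted trace of their OPE coefficients. We also prove that this survives a small splitting of the dimensions. Combined with the published $O(5)$ bound, this excludes a CFT with a single relevant singlet that favors one order at the expense of the other, whenever the N\'eel and VBS dimensions lie in $[0.55,0.70]$ and are sufficiently close. We assume that the scalars in their OPEs have dimension at least one. For equal dimensions, the second singlet obeys the same upper bound as in an $SO(5)$ invariant theory. The allowed splitting is proven to be nonzero, but is not computed.
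\end{abstract}

\maketitle

\section{Introduction}

A deconfined quantum critical point is a continuous transition between two phases that break unrelated symmetries \cite{Senthil}. The standard example separates the N\'eel and valence bond solid (VBS) phases of a square lattice antiferromagnet. In the original proposal it is reached by tuning one parameter, so its conformal field theory (CFT) should have exactly one relevant scalar that is neutral under $SO(3)\times U(1)$.

Simulations find that the N\'eel and VBS order parameters have nearly the same dimension, about $0.6$, and appear to form a vector of $SO(5)$ \cite{Nahum,Wang}. The conformal bootstrap shows that such a light $SO(5)$ vector requires a relevant $SO(5)$ singlet \cite{NO,PRV,Li}. Chester and Su \cite{CS} proposed that the fixed point is therefore tricritical, meaning that it has two relevant $SO(3)\times U(1)$ singlets. They identified it with a point on the boundary of the $SO(5)$ bootstrap region, at which the new singlet has $\Delta_s\approx2.36$. Quantum Monte Carlo has since given $\Delta_s\approx2.27$ \cite{Takahashi}. Li and Shen \cite{LS} have found a nearby bootstrap solution with $\Delta_s\approx2.26$ and compared it in detail with the fuzzy sphere \cite{Zhou}.

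All of these bootstrap results take $SO(5)$ as an input. They leave open the original scenario of a one-parameter transition with only $SO(3)\times U(1)$ symmetry. The one constraint we know on the number of singlets in that case is that a lone relevant singlet must have dimension above $1.044$ \cite{NO}, which the measured value $1.4$--$1.5$ satisfies.

In this work we derive tricriticality without $SO(5)$. We keep two of its consequences, both in weakened form. The order parameter dimensions must be close, but need not be equal. The tuning operator must couple to the two orders with opposite signs, but in any ratio. We need no gaps above the leading operators and no saturation of any bound. Table~\ref{tab} compares this with earlier work.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{l|c|c|c}
 & \cite{PRV,Li} & \cite{CS,LS} & This work\\ \hline
$SO(5)$ assumed & yes & yes & no\\
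$|\Delta_N-\Delta_V|$ & $0$ & $0$ & $<\epsilon$\\
$\lambda_N/\lambda_V$ & $-2/3$ & $-2/3$ & any value $\leq0$\\
Saturation assumed & no & yes & no\\
Result for $\Delta_s$ & bound & estimate & bound
\end{tabular}
\end{ruledtabular}
\caption{Bootstrap arguments for a second relevant singlet $s$. The couplings $\lambda_N,\lambda_V$ of the tuning operator are defined in \eqref{couplings}, and $\epsilon>0$ is the constant of Theorem 3.}
\label{tab}
\end{table}

Our method is an exact map from mixed correlators to solutions of the $O(n)$ crossing equations. For a single irreducible multiplet, such maps are known to explain the coincidence of singlet bounds observed in \cite{PSV}, as shown in \cite{LP,LiSym,RRV,MV}. Those maps weight all components equally. For two multiplets with a generic ratio of couplings, equal weights only detect the tuning operator itself. We choose unequal weights that cancel it. This spoils the identity contribution, which we repair by adding the known $O(\infty)$ generalized free solution (see e.g.\ \cite{HRS}). As far as we know, this construction and its extension to unequal dimensions are new. We perform no numerical computation, and our only numerical input is the published $O(5)$ bound.

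Section~\ref{sec:review} sets up the problem and recalls that bound. Section~\ref{sec:boot} constructs the map and proves our results. Section~\ref{sec:disc} discusses their scope, and Appendix~\ref{app} contains the proof for unequal dimensions.

\section{The N\'eel-VBS transition}\label{sec:review}

\subsection{Competing orders}

Consider a unitary 3d CFT with a compact global symmetry $G$. Let $N_{1,2,3}$ and $V_{1,2}$ be real unit normalized scalar primaries of dimensions $\Delta_N$ and $\Delta_V$, in two inequivalent real irreps of $G$. One may take $G=SO(3)\times U(1)$, or replace $U(1)$ by the lattice rotations $\mathbb Z_4$ or $\mathbb Z_3$. By Schur's lemma, a scalar $G$-singlet $\cO$ has OPE coefficients
\begin{equation}\label{couplings}
\lambda_{N_aN_b\cO}=\lambda_N(\cO)\,\delta_{ab},\quad
\lambda_{V_aV_b\cO}=\lambda_V(\cO)\,\delta_{ab}.
\end{equation}

Perturb the Hamiltonian on $S^2$ by $g\int\cO$. To first order, the N\'eel and VBS levels move by a common positive multiple of $g\lambda_N$ and $g\lambda_V$. We call $\cO$ \emph{competing} if
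\begin{equation}\label{compete}
\lambda_N(\cO)\,\lambda_V(\cO)\leq0,
\end{equation}
so that neither sign of $g$ lowers both levels. This is our definition of an operator that tunes between the two orders. In an $SO(5)$ invariant theory the tuning operator $t$ is a component of a traceless tensor. It then obeys $3\lambda_N+2\lambda_V=0$, a special case of \eqref{compete}.

Throughout the paper we assume that all non-identity scalars in the OPEs of the external operators have dimension at least $1$. The lightest such scalars found in \cite{CS,Takahashi,LS} have dimension $1.4$--$1.5$. We call a dimension and spin $(E,\ell)$ \emph{allowed} if $E\geq\ell+1$. For $\ell\geq1$ this is the unitarity bound.

\subsection{The $O(n)$ singlet bound}

The four-point function of an $O(n)$ vector of dimension $\Delta$, with $n\geq2$, takes the form \cite{RRVglobal}
\begin{equation}\label{On}
\begin{split}
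G_{ijkl}={}&\delta_{ij}\delta_{kl}\,G_S+(\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl})\,G_A\\
&+\big(\delta_{il}\delta_{jk}+\delta_{ik}\delta_{jl}-\tfrac2n\delta_{ij}\delta_{kl}\big)\,G_T,
\end{split}
\end{equation}
and obeys
\begin{equation}\label{Oncross}
G_{ijkl}(u,v)=(u/v)^\Delta\,G_{kjil}(v,u),
\end{equation}
where $u,v$ are the usual cross ratios. An \emph{$O(n)$ solution} is a solution of \eqref{Oncross} in which $G_S-1$ and $G_T$ are convergent nonnegative combinations of allowed even spin blocks, and $G_A$ of allowed odd spin blocks. The combinations may be integrals against positive measures.

We call $(\Delta,\Delta_*)$ \emph{$O(n)$-excluded} if there is no $O(n)$ solution in which all scalars in $G_S-1$ have dimension at least $\Delta_*$. This is what a numerical bootstrap functional certifies, since it is nonnegative on every block consistent with the gap. The published result that we use is
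\begin{equation}\label{input}
(\Delta,3)\ \text{is $O(5)$-excluded for}\ \ 0.55\leq\Delta\leq0.70 .
\end{equation}
It is due to Nakayama and to Simmons-Duffin \cite{NO,PRV}. The excluded range is reported to extend up to $\Delta=0.76$ in \cite{PRV} and up to $0.79$ in \cite{Li}. The interval in \eqref{input} covers the estimates of the order parameter dimension in \cite{Nahum,CS,Takahashi,LS,Zhou}.

\section{Conformal bootstrap with weights}\label{sec:boot}

\subsection{Crossing equations}

Let $\phi_1,\dots,\phi_m$ be real orthonormal scalar primaries of dimensions $\Delta_i$, with $m\leq n$. We assume no symmetry. We place the operators in a plane, use the radial coordinate $\rho=re^{i\theta}$ of \cite{HR}, and define
\begin{equation}
\begin{split}
W_{ijkl}={}&(2r)^{\Delta_i+\Delta_j}\,2^{\Delta_k+\Delta_l}\\
&\times\langle\phi_i(-\rho)\phi_j(\rho)\phi_k(1)\phi_l(-1)\rangle .
\end{split}
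\end{equation}
The cross ratios are $u=|z|^2$ and $v=|1-z|^2$, where $z=4\rho/(1+\rho)^2$. The function $W_{ijkl}$ equals the stripped correlator of \cite{KPS} times $v^{(\Delta_k-\Delta_l-\Delta_i+\Delta_j)/4}$. With this factor, crossing reads
\begin{equation}\label{cross}
W_{ijkl}(u,v)=\Big(\frac uv\Big)^{\frac{\Delta_i+\Delta_j+\Delta_k+\Delta_l}{4}}W_{kjil}(v,u).
\end{equation}
The OPE converges for $r<1$ \cite{PRER} and gives
\begin{equation}\label{ope}
\begin{split}
W_{iijj}&=\sum_\cO\lambda_{ii\cO}\lambda_{jj\cO}\,g_{E,\ell},\\
W_{ijji}&=\sum_\cO\lambda_{ij\cO}^2\,g^{\delta}_{E,\ell},\qquad\delta=\Delta_i-\Delta_j .
\end{split}
\end{equation}
Here $\cO$ runs over real orthonormal primaries of dimension $E$ and spin $\ell$, the $\lambda$'s are real, and $\lambda_{ii\cO}=0$ for odd $\ell$. The blocks are normalized to start with $r^EP_\ell(\cos\theta)$, and $g_{E,\ell}\equiv g^0_{E,\ell}$. A rotation by $\pi$ shows that
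\begin{equation}\label{flip}
W_{ijij}(r,\theta)=W_{ijji}(r,\pi-\theta).
\end{equation}
Under $\theta\to\pi-\theta$, the block $g_{E,\ell}$ is multiplied by $(-1)^\ell$.

Now choose \emph{weights} $w_i\geq0$ with $\sum_iw_i=1$, and define
\begin{equation}\label{HKL}
(H,K,L)=\sum_{i,j}w_iw_j\,(W_{iijj},\,W_{ijji},\,W_{ijij}).
\end{equation}
An operator $\cO$ enters $H$ and $K$ with the coefficients
\begin{equation}\label{xy}
x_\cO=\Big(\sum_iw_i\lambda_{ii\cO}\Big)^2,\quad
y_\cO=\sum_{i,j}w_iw_j\lambda_{ij\cO}^2 .
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{CSineq}
x_\cO\leq n\sum_iw_i^2\lambda_{ii\cO}^2\leq n\,y_\cO .
\end{equation}
For the identity, $x=1$ and $y=q\equiv\sum_iw_i^2\geq1/n$.

When all $\Delta_i=\Delta$, the functions \eqref{HKL} therefore have the following properties.

(a) There are positive measures $x\leq ny$ on the allowed $(E,\ell)$, with $x$ supported on even spins, and a number $q\geq1/n$, such that for $r<1$
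\begin{equation}
\begin{gathered}
H=1+\int g_{E,\ell}\,dx,\qquad K=q+\int g_{E,\ell}\,dy,\\
L=q+\int(-1)^\ell g_{E,\ell}\,dy .
\end{gathered}
\end{equation}

(b) The functions obey
\begin{equation}\label{b}
\begin{split}
H(u,v)&=(u/v)^\Delta K(v,u),\\
L(u,v)&=(u/v)^\Delta L(v,u).
\end{split}
\end{equation}

\subsection{Reduction to $O(n)$}

\textbf{Lemma.} \emph{If $H,K,L$ satisfy (a) and (b) with $\Delta\geq1/2$, then there is an $O(n)$ solution with $G_S-1=(H-1)/(nq)$.}

\emph{Proof.} Let $c=nq-1\geq0$, and define
\begin{equation}\label{pad}
H'=H+c,\quad K'=K+c\,(u/v)^\Delta,\quad L'=L+c\,u^\Delta .
\end{equation}
The triple $(1,(u/v)^\Delta,u^\Delta)$ solves \eqref{b}, so $(H',K',L')$ does too. The added functions are generalized free correlators, with expansions
\begin{equation}\label{gff}
\begin{split}
(u/v)^\Delta&=\sum_{k,\ell\geq0}p_{k,\ell}\,g_{2\Delta+2k+\ell,\ell},\\
u^\Delta&=\sum_{k,\ell\geq0}(-1)^\ell p_{k,\ell}\,g_{2\Delta+2k+\ell,\ell}.
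\end{split}
\end{equation}
For $\Delta\geq1/2$ we have $p_{k,\ell}\geq0$ \cite{FK}, and all these blocks are allowed. Set
\begin{equation}\label{map}
\begin{gathered}
G_S=\frac{H'}{nq},\qquad G_A=\frac{K'-L'}{2q(n-1)},\\
G_T=\frac{n(K'+L')-2H'}{2q(n-1)(n+2)} .
\end{gathered}
\end{equation}

We first check crossing. The contractions of \eqref{On} are
\begin{equation}
\begin{split}
\textstyle\sum_{i,j}G_{iijj}&=n^2G_S,\\
\textstyle\sum_{i,j}G_{ijji}&=nG_S+(n^2+n-2)G_T+(n^2-n)G_A,\\
\textstyle\sum_{i,j}G_{ijij}&=nG_S+(n^2+n-2)G_T-(n^2-n)G_A .
\end{split}
\end{equation}
By \eqref{map} they equal $(n/q)(H',K',L')$. For $n\geq2$ they determine the tensor \eqref{On}. Swapping the first and third indices exchanges the first two contractions and fixes the last one. Hence \eqref{Oncross} is equivalent to \eqref{b} for $(H',K',L')$, which holds.

We next check positivity. The function $G_S$ contains the identity with coefficient $(1+c)/(nq)=1$, and its other terms are those of $(H-1)/(nq)$. The function $K'-L'$ contains only odd spins, with nonnegative coefficients. Finally,
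\begin{equation}\label{Tpos}
\begin{split}
n(K'&+L')-2H'=2(nq-1-c)\\
&+2\int_{\ell\ \rm even}g_{E,\ell}\,(n\,dy-dx)\\
&+nc\,\big[(u/v)^\Delta+u^\Delta\big].
\end{split}
\end{equation}
The constant vanishes by our choice of $c$. The other terms are nonnegative combinations of even spin blocks, by (a) and \eqref{gff}. $\square$

The essential point is that \eqref{pad} adds only the identity to the singlet channel, and that the required coefficient $c$ is never negative. As a check, take the $\phi_i$ to be generalized free. Then $H=1+q[(u/v)^\Delta+u^\Delta]$, and \eqref{map} returns the generalized free $O(n)$ correlator for every choice of weights.

\textbf{Theorem 1.} \emph{Suppose that all $\Delta_i=\Delta$ and that $(\Delta,\Delta_*)$ is $O(n)$-excluded. Then for every choice of weights there is a non-identity scalar $\cO$ of dimension below $\Delta_*$ with $\sum_iw_i\lambda_{ii\cO}\neq0$. Moreover, some real linear combination of the matrices $\lambda_{ij\cO}$ of such light scalars is positive definite.}

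\emph{Proof.} If the first claim failed, $H-1$ would contain no scalar below $\Delta_*$. The Lemma would then produce an excluded solution.

For the second claim, suppose that the span of the symmetric matrices $\lambda_{\cO}$ misses the open cone of positive definite matrices. A separating hyperplane then gives a symmetric $M\neq0$ such that ${\rm tr}\,M\lambda_\cO=0$ for all these $\cO$, and ${\rm tr}\,MY\geq0$ for all positive definite $Y$. Thus $M$ is positive semidefinite. Rotate the $\phi_i$ to diagonalize $M$, and rescale $M$ to unit trace. Its eigenvalues are weights that violate the first claim. $\square$

Theorem 1 is optimal for these crossing equations, since an $O(n)$ solution with equal weights has $H=G_S$. For $\Delta_*=3$, it says that some relevant perturbation raises the levels of all the order parameters at once, as the mass term does in Landau theory.

An exact degeneracy is unnatural without a symmetry. The next result, proven in Appendix~\ref{app}, shows that it is not needed.

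\textbf{Theorem 2.} \emph{Let $I\subset[1/2,1/\sqrt2)$ be a closed interval, and suppose that $(\Delta,\Delta_*)$ is $O(n)$-excluded for all $\Delta\in I$. There is an $\epsilon>0$, depending only on $I$, $\Delta_*$ and $n$, with the following property. If all $\Delta_i\in I$ and all $|\Delta_i-\Delta_j|<\epsilon$, then for every choice of weights}
\begin{equation}\label{margin}
\sum_{\ell=0,\ 1\leq E<\Delta_*}\Big(\sum_iw_i\lambda_{ii\cO}\Big)^2\geq\epsilon .
\end{equation}

\subsection{Tricriticality}

We now take $\phi=(N_1,N_2,N_3,V_1,V_2)$ and $n=5$.

\textbf{Theorem 3.} \emph{Given \eqref{input}, there is a universal $\epsilon>0$ such that the following holds for every CFT as in Section~\ref{sec:review} with $\Delta_N,\Delta_V\in[0.55,0.70]$ and $|\Delta_N-\Delta_V|<\epsilon$.}

\emph{(i) If the CFT has a relevant competing singlet $t$, then it has a second relevant singlet $s$.}

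\emph{(ii) If in addition $\Delta_N=\Delta_V=\Delta$, and $(\Delta,\Delta_*)$ is $O(5)$-excluded, then $s$ can be chosen with $\Delta_s<\Delta_*$.}

\emph{Proof.} Give each $N_a$ the weight $w_N$ and each $V_a$ the weight $w_V$. The operator $\sum_iw_i\phi_i\times\phi_i$ is then $G$-invariant, so $x_\cO$ vanishes unless $\cO$ is a singlet. For a scalar singlet,
\begin{equation}
x_\cO=\big(3w_N\lambda_N(\cO)+2w_V\lambda_V(\cO)\big)^2 .
\end{equation}
Write $\lambda_{N}=\lambda_{N}(t)$ and $\lambda_V=\lambda_V(t)$. If both vanish, take any $w_N,w_V$. Otherwise take
\begin{equation}\label{choice}
3w_N=\frac{|\lambda_V|}{|\lambda_N|+|\lambda_V|},\quad
2w_V=\frac{|\lambda_N|}{|\lambda_N|+|\lambda_V|}.
\end{equation}
In both cases \eqref{compete} gives $x_t=0$. Theorem 2 with $\Delta_*=3$ and \eqref{input} provides a relevant scalar $s$ with $x_s>0$. It is a singlet, and it is different from $t$. This proves (i). Using Theorem 1 instead proves (ii). $\square$

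Ref.~\cite{Takahashi} reports that its values $\Delta\approx0.607$ and $\Delta_s\approx2.27$ lie within $1$--$2\%$ of the $O(5)$ singlet bound. Part (ii) thus gives $\Delta_s\lesssim2.3$ at this $\Delta$, whether or not the symmetry is enhanced.

\section{Discussion}\label{sec:disc}

We have shown that the second relevant singlet at the N\'eel-VBS transition does not depend on $SO(5)$. It is forced by crossing, unitarity, and the competition of two light orders of nearly equal dimension. In particular, a one-parameter conformal transition cannot be rescued by breaking $SO(5)$ in the OPE coefficients, even strongly. Since Theorems 1 and 2 allow $m<n$, the proof of Theorem 3 also covers easy-plane transitions with $2+2$ components, and N\'eel-plaquette transitions with $3+1$ components, in the same range of dimensions.

The construction also suggests a way to obtain a prediction of $SO(5)$ as an output. For the weights \eqref{choice},
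\begin{equation}
c=6(w_N-w_V)^2=\frac{(3\lambda_N+2\lambda_V)^2}{6(\lambda_N-\lambda_V)^2}.
\end{equation}
Suppose that $\Delta_N=\Delta_V=\Delta$ and that $t$ is the only singlet below $\Delta_s$. If $c>0$, then by \eqref{Tpos} there is an $O(5)$ solution with singlet gap $\Delta_s$ and a rank-2 scalar of dimension exactly $2\Delta$. A proof that no such solution exists would force $3\lambda_N+2\lambda_V=0$. This is a single correlator question, which we leave open.

Our result has limits. The constant $\epsilon$ comes from a compactness argument, so we cannot say whether it exceeds the error bars of a given simulation. Condition \eqref{compete} is a hypothesis on the CFT, which we have not derived from the phase diagram. We do not sharpen the numerical estimates of \cite{CS,Takahashi,LS}. Finally, we assume a unitary fixed point, so we cannot distinguish tricriticality from a weakly first order transition governed by complex fixed points \cite{GRZ}.

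The natural next step is to compute $\epsilon$. This can be done by a numerical bootstrap of $\langle NNNN\rangle$, $\langle NNVV\rangle$ and $\langle VVVV\rangle$, scanning over negative $\lambda_N/\lambda_V$. Theorem 3 shows that these equations have no solution with a single relevant singlet in a strip around $\Delta_N=\Delta_V$.

\appendix

\section{Unequal dimensions}\label{app}

We prove Theorem 2. We use two standard facts about 3d blocks. The first follows from reflection positivity in radial quantization \cite{HR,KPS}. It is the expansion
\begin{equation}\label{radial}
g^\delta_{E,\ell}=\sum_{k,j\geq0}B_{k,j}(E,\ell,\delta)\,r^{E+k}P_j(\cos\theta),
\end{equation}
where $B_{k,j}\geq0$, $B_{0,j}=\delta_{j\ell}$, and $j\leq\ell+k$.

The second is the pole structure \cite{KPS}. Each $B_{k,j}$ is rational in $E$ and polynomial in $\delta$. In the allowed range, the only pole is a simple pole at $E=\ell+1$ for $\ell\geq1$. Its residue is proportional to $\delta^2$ times the block of the null descendant. Thus
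\begin{equation}\label{pole}
g^\delta_{E,\ell}=\tilde g^{\,\delta}_{E,\ell}
+\frac{a_\ell\,\delta^2\,r^{E-\ell-1}}{E-\ell-1}\;g^\delta_{\ell+2,\ell-1},
\end{equation}
where the last term is absent for $\ell=0$. The radial coefficients of $\tilde g^{\,\delta}_{E,\ell}$ are continuous in $(E,\delta)$ for $E\geq\ell+1$, and $\tilde g^{\,0}_{E,\ell}=g_{E,\ell}$. Positivity of $B_{1,\ell-1}$ near the pole gives $a_\ell\geq0$. If $\delta\neq0$, no operator lies at the pole.

Suppose that Theorem 2 fails. Then there is a sequence of CFTs and weights along which all $\Delta_i-\Delta_j\to0$ and the left side of \eqref{margin} tends to zero. Passing to a subsequence, we may assume that $m$ is fixed, the weights converge, and $\Delta_i\to\Delta\in I$. We show that a further subsequence converges to functions obeying (a) and (b).

\emph{Step 1: a uniform bound.} Set $\theta=0$, so that $0<z<1$. By \eqref{radial}, $W\equiv W_{iiii}$ equals $1$ plus a nonnegative combination of powers $r^E$ with $E\geq1$. Since $d\log r/dz=1/(z\sqrt{1-z})$, we have
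\begin{equation}
W'(\tfrac12)\geq2\sqrt2\,\big(W(\tfrac12)-1\big).
\end{equation}
Differentiating $W(z)=\big(\frac z{1-z}\big)^{2\Delta_i}W(1-z)$ at $z=\frac12$ gives $W'(\frac12)=4\Delta_iW(\frac12)$. Therefore
\begin{equation}
W_{iiii}(\tfrac12)\leq\frac1{1-\sqrt2\,\Delta_i}\leq C,
\end{equation}
where $C$ depends only on $I$.

By monotonicity in $z$ and Cauchy--Schwarz in \eqref{ope}, $|W_{jjii}(z)|\leq C$ for $z\leq\frac12$. Then \eqref{cross} gives
\begin{equation}
W_{ijji}(z)\leq C\Big(\frac z{1-z}\Big)^{\Delta_i+\Delta_j}\quad\text{for }z\geq\tfrac12 .
\end{equation}
Since $W_{ijji}$ is increasing, $W_{ijji}(r,0)\leq C(r)$ for each $r<1$, uniformly along the sequence.

For $r<r'<1$ and any $\theta$, the terms of $W_{ijji}$ with a power of $r$ larger than $\Lambda$ thus contribute at most $(r/r')^\Lambda C(r')$ in absolute value. By Cauchy--Schwarz the same bound holds for $W_{iijj}$, and hence for $H$. These tails are uniformly small. It therefore suffices to take limits of the finitely many types of terms $(\ell,k,j)$ in \eqref{radial} that occur below each $\Lambda$.

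\emph{Step 2: limits of the expansions.} Let $\mu_{ij}$ be the measure that assigns $\lambda_{ij\cO}^2$ to the point $(E,\ell)$ of each non-identity $\cO$. Since $B_{0,\ell}=1$, Step 1 bounds its mass uniformly on bounded sets. By \eqref{CSineq}, the same is true of the measure $x$. We pass to a subsequence on which all these measures converge weakly on bounded sets.

The functions $H$ and $W_{iiii}$ involve only blocks with $\delta=0$, whose coefficients are continuous. They therefore converge to the expansions given by the limiting measures. The inequality $x\leq n\sum_iw_i^2\mu_{ii}$ from \eqref{CSineq} survives the limit.

For $i\neq j$, insert \eqref{pole} into $W_{ijji}$. By continuity, the $\tilde g$ terms converge to $\int g_{E,\ell}\,d\mu_{ij}$, with the limiting measure. For each $\ell\geq1$, the pole terms define a positive measure
\begin{equation}
d\nu_\ell=\frac{a_\ell\,\delta^2}{E-\ell-1}\,d\mu_{ij}\big|_{\text{spin }\ell},
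\end{equation}
which we set to zero when $\delta=0$.

The mass of $\nu_\ell$ is uniformly bounded on bounded sets. Indeed, $\int B_{1,\ell-1}\,d\mu_{ij}$ over such a set is bounded by Step 1, and differs from that mass by the bounded contribution of $\tilde g$. On bounded sets away from $E=\ell+1$, the mass is $O(\delta^2)$. So along a subsequence, each $\nu_\ell$ converges to a nonnegative point mass at $E=\ell+1$. The pole terms then converge to nonnegative multiples of $g_{\ell+2,\ell-1}$, which are allowed blocks.

Hence the limit of $W_{ijji}$ for $i\neq j$ is a nonnegative combination of allowed $\delta=0$ blocks, with no identity.

\emph{Step 3: contradiction.} By Step 2, the limits of $H$ and $K$ have expansions as in (a). We have $x\leq ny$, because $y\geq\sum_iw_i^2\mu_{ii}$. The expansion of $L$ follows from \eqref{flip}. All functions converge pointwise for $r<1$, so \eqref{cross} passes to the limit and gives (b).

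The scalars with $1\leq E<\Delta_*$ form a relatively open subset of the allowed range. Their $x$-mass tends to zero along the sequence, so it vanishes for the limiting measure. The Lemma now yields an $O(n)$ solution with no singlet scalar below $\Delta_*$. This contradicts the exclusion of $(\Delta,\Delta_*)$. $\square$

\begin{thebibliography}{99}
\bibitem{Senthil} T.~Senthil, A.~Vishwanath, L.~Balents, S.~Sachdev and M.~P.~A.~Fisher, Science {\bf303}, 1490 (2004).
\bibitem{Nahum} A.~Nahum, P.~Serna, J.~T.~Chalker, M.~Ortu\~no and A.~M.~Somoza, Phys.\ Rev.\ Lett.\ {\bf115}, 267203 (2015).
\bibitem{Wang} C.~Wang, A.~Nahum, M.~A.~Metlitski, C.~Xu and T.~Senthil, Phys.\ Rev.\ X {\bf7}, 031051 (2017).
\bibitem{NO} Y.~Nakayama and T.~Ohtsuki, arXiv:1602.07295.
\bibitem{PRV} D.~Poland, S.~Rychkov and A.~Vichi, Rev.\ Mod.\ Phys.\ {\bf91}, 015002 (2019).
\bibitem{Li} Z.~Li, JHEP {\bf11} (2022) 005, arXiv:1812.09281.
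\bibitem{CS} S.~M.~Chester and N.~Su, arXiv:2310.08343.
\bibitem{Takahashi} J.~Takahashi, H.~Shao, B.~Zhao, W.~Guo and A.~W.~Sandvik, arXiv:2405.06607.
\bibitem{LS} Z.~Li and T.~Shen, arXiv:2606.09985 and arXiv:2611.20214.
\bibitem{Zhou} Z.~Zhou, L.~Hu, W.~Zhu and Y.-C.~He, arXiv:2306.16435.
\bibitem{PSV} D.~Poland, D.~Simmons-Duffin and A.~Vichi, arXiv:1109.5176.
\bibitem{LP} Z.~Li and D.~Poland, arXiv:2005.01721.
\bibitem{LiSym} Z.~Li, arXiv:2006.05119.
\bibitem{RRV} M.~Reehorst, M.~Refinetti and A.~Vichi, arXiv:2012.08533.
\bibitem{MV} A.~Manenti and A.~Vichi, arXiv:2101.07318.
\bibitem{HRS} Y.-C.~He, J.~Rong and N.~Su, arXiv:2005.04250.
\bibitem{RRVglobal} R.~Rattazzi, S.~Rychkov and A.~Vichi, arXiv:1009.5985.
\bibitem{HR} M.~Hogervorst and S.~Rychkov, arXiv:1303.1111.
\bibitem{KPS} F.~Kos, D.~Poland and D.~Simmons-Duffin, arXiv:1406.4858.
\bibitem{PRER} D.~Pappadopulo, S.~Rychkov, J.~Espin and R.~Rattazzi, arXiv:1208.6449.
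\bibitem{FK} A.~L.~Fitzpatrick and J.~Kaplan, arXiv:1112.4845.
\bibitem{GRZ} V.~Gorbenko, S.~Rychkov and B.~Zan, arXiv:1807.11512.
\end{thebibliography}

\end{document}
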